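\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{MainConj}{Conjecture}
\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Roman{mainThm}}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Cons}[subsubsection]{Construction}
\newtheorem{Not}[subsubsection]{Notation}
\newtheorem{Rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ovfp}{\overline{\mathbb{F}}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zpbr}{\breve{\mathbb{Z}}_p}
\newcommand{\qpbr}{\breve{\mathbb{Q}}_p}
\newcommand{\g}{\mathsf{G}}
\newcommand{\gx}{(\mathsf{G},\mathsf{X})}
\newcommand{\gafp}{\mathsf{G}(\mathbb{A}_f^p)}
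\newcommand{\shg}{\operatorname{Sh}_{\mathsf{G},U}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ig}{\operatorname{Ig}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\bfAut}{\mathbf{Aut}}
\newcommand{\bfEnd}{\mathbf{End}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Bcris}{B^+_{\mathrm{cris}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfu}{\mathfrak{u}}

\title[A short proof of the Hecke orbit conjecture]{A short proof of the Hecke orbit conjecture for Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

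\begin{document}

\begin{abstract}
We give a short proof of the theorem of D'Addezio and van Hoften that prime-to-$p$ Hecke orbits are Zariski dense in the central leaves of Shimura varieties of Hodge type. We take the closure of a Hecke orbit in the scheme of trivialisations of the $p^n$-torsion of the universal abelian scheme, and observe that its fibre over the base point is a group scheme. This bounds the dimension of the closure from below in terms of its crystalline monodromy group, which was computed in earlier work of van Hoften. The argument does without the rigidity theorem of Chai--Oort, generalised Serre--Tate coordinates, the local monodromy theorem and Cartier--Witt stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hecke orbit conjecture}
Let $p$ be a prime. An isogeny of abelian varieties of degree prime to $p$ induces an isomorphism of $p$-divisible groups. In a moduli space of abelian varieties over $\ovfp$, the prime-to-$p$ Hecke orbit of a point therefore stays inside a \emph{central leaf}, that is, a locus on which the $p$-divisible group with its extra structure has a fixed isomorphism class. Chai and Oort predicted that there is no other constraint (see \cite[Problem 18]{EMO} for Oort's original question).

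\begin{MainConj}\label{Conj:HO}
Every prime-to-$p$ Hecke orbit is Zariski dense in its central leaf.
\end{MainConj}

\subsubsection{}
For Siegel modular varieties the ordinary case is a theorem of Chai \cite{Chai95}, and the general case is due to Chai and Oort. For Shimura varieties of Hodge type the ordinary case was proved by van Hoften \cite{vH}, and the general case, at odd primes of good reduction, by D'Addezio and van Hoften \cite{DvH}. The conjecture has a \emph{discrete part}, which concerns the action on the connected components of the leaf and was settled by Kret and Shin \cite{KretShin}. The contribution of \cite{DvH} is the \emph{continuous part}: the closure of an orbit has the dimension of the leaf. To our knowledge theirs is the only proof in this generality; see \cite{DAddezioSurvey} for a recent account. The purpose of this article is to give a simpler one.

\subsection{Main result}
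Let $\gx$ be a Shimura datum of Hodge type and let $p>2$. Let $U=U^pU_p\subseteq \g(\mathbb{A}_f)$ be a compact open subgroup with $U_p$ hyperspecial and $U^p$ sufficiently small. We write $\shg$ for the geometric special fibre of the canonical integral model \cite{Kisin} at a place above $p$. In this introduction $\g^{\mathrm{ad}}$ is $\mathbb{Q}$-simple; the statement for general $\g$ is given in Section \ref{Sec:Main}.

\begin{mainThm}[Theorem \ref{Thm:Main}]\label{Thm:IntroHO}
Let $C\subseteq\shg$ be a central leaf. The only non-empty reduced closed subscheme of $C$ that is stable under the prime-to-$p$ Hecke operators is $C$ itself.
\end{mainThm}

\begin{Rem}
Our starting point is the same as that of \cite{DvH}. In the non-basic case we quote three earlier results on Shimura varieties: the dimension formula for central leaves, the theorem of Kret and Shin, and van Hoften's computation \cite{vH} of the monodromy group of a Hecke-stable subvariety, which relies on D'Addezio's parabolicity theorem \cite{DAddezio}. They are stated in Section \ref{Sec:Inputs}. The monodromy group of a subvariety does not by itself control its dimension: there are curves in the ordinary locus of a Siegel modular variety with the same monodromy group as the whole locus. The passage from monodromy to dimension is the content of \cite{DvH}, and it is this that we prove anew. No result of that article is used.
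\end{Rem}

\subsection{Monodromy of \texorpdfstring{$p$}{p}-divisible groups with many symmetries}
We deduce Theorem \ref{Thm:IntroHO} from an inequality in which Shimura varieties play no role. Let $S$ be a smooth connected quasi-projective variety over $\ovfp$, let $X$ be a $p$-divisible group over $S$, and let $x\in S(\ovfp)$. Suppose that every geometric fibre of $X$ is isomorphic to a base change of $Y\coloneqq X_x$.

\begin{Def}\label{Def:Symmetry}
A \emph{symmetry} of $(S,X)$ consists of two \'etale morphisms of finite type $f_1,f_2\colon T\to S$ over $\ovfp$ and an isomorphism $\psi\colon f_1^*X\xrightarrow{\sim}f_2^*X$. The \emph{orbit} of $x$ is the set of all points $f_2(y)$, where $(T,f_1,f_2,\psi)$ is a symmetry and $y\in T(\ovfp)$ satisfies $f_1(y)=x$.
\end{Def}

Let $\calM$ be the covariant Dieudonn\'e $F$-isocrystal of $X$, let $M$ be its fibre at $x$, and let $G(\calM,x)\subseteq\GL(M)$ be the monodromy group of the underlying isocrystal. If $D=\bigoplus_\lambda D_\lambda$ is the slope decomposition of an $F$-isocrystal over $\ovfp$, we put
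\[
\delta(D)\coloneqq\sum_\lambda|\lambda|\dim D_\lambda .
\]

\begin{mainThm}\label{Thm:IntroBound}
Suppose that the orbit of $x$ is Zariski dense in $S$. If $\mfu\subseteq\End(M)$ is a sub-$F$-isocrystal with negative slopes that is contained in $\Lie G(\calM,x)$, then $\dim S\geq\delta(\mfu)$.
\end{mainThm}

When $S$ is a component of the smooth locus of the closure of a non-basic Hecke orbit, we may take for $\mfu$ the Lie algebra of the unipotent radical of the Newton parabolic. Then $\delta(\mfu)$ is exactly the dimension of the leaf.

\subsection{An overview of the proof of Theorem \ref{Thm:IntroBound}}
Put $d=\dim S$. The group $X$ becomes constant on the perfection of a pro-\'etale cover of $S$. The fibre of this perfect scheme over $x$ is not reduced; its components are spectra of the ring
\[
B=\ovfp[t_1^{1/p^\infty},\dots,t_d^{1/p^\infty}]/(t_1,\dots,t_d).
\]
Over $B$ we thus have two identifications of $X$ with $Y$, and they differ by an automorphism $c$ of $Y_B$. The logarithm of the action of $c$ on the Dieudonn\'e module is a series $\sum_a\xi_at^a$ with fractional exponents and with coefficients in $\End(M)$. Let $\mfh$ be the Lie algebra generated by the $\xi_a$. We prove that
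\[
\mfu\subseteq\mfh\qquad\text{and}\qquad\delta(\mfh)\leq d .
\]
The inclusion holds for any $S$ and is proved by comparing coefficients. A tensor fixed by $c$ gives a horizontal section whose expansion has no fractional exponents, and such a section exists already before perfection.

The inequality is where the symmetries are used. We lift the orbit of $x$ to the scheme of isomorphisms $Y[p^n]\simeq X[p^n]$ and take its reduced closure $Q$, which turns out to be smooth of dimension $d$. Symmetries commute with the action of $\bfAut(Y[p^n])$. Hence an automorphism that moves one point of the orbit into $Q$ moves all of them into $Q$, and so it preserves $Q$. It follows that the fibre of $Q$ over $x$ is a group scheme. It contains $c$ and its Lie algebra has dimension at most $d$. Letting $n$ grow, we obtain a $p$-divisible group of dimension at most $d$ whose isocrystal contains $\mfh$.

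\begin{Rem}
The plan of playing big monodromy against a group structure on the orbit closure is due to Chai and Oort, and it is the plan of \cite{vH} and \cite{DvH}. There the group structure comes from the stabiliser of a single point, through the rigidity theorems of Chai \cite{ChaiRigidity} and of Chai--Oort (see \cite[Theorem 7.1.1]{DvH}). We use the density of the orbit instead. Proposition \ref{Prop:Group} takes the place of the local stabiliser principle, of rigidity, and of the description of formal neighbourhoods of leaves by Dieudonn\'e--Lie algebras. The principle behind it, that an orbit closure in a principal bundle gives a reduction of the structure group, is familiar from Zimmer's algebraic hull \cite{Zimmer} and Gromov's open-dense orbit theorem \cite{Gromov}. What is new here, as far as we know, is its application to Hecke orbits, with a non-reduced structure group.
\end{Rem}

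\begin{Rem}
The idea of bounding monodromy by the crystalline realisation of an automorphism of $Y$ over a semiperfect ring comes from \cite[Section 6]{DvH}. It was refined by Grammatica \cite{Grammatica}, and its ordinary prototype is due to Chai \cite{ChaiFamilies}. Proposition \ref{Prop:Monodromy} is an elementary version of this idea. It replaces both the local monodromy theorem \cite[Theorem 3.4.4]{DvH} and the bound \cite[Theorem 6.1.1]{DvH} obtained with Cartier--Witt stacks.
\end{Rem}

\subsection{Structure of the article}
Section \ref{Sec:Prelim} recalls some Dieudonn\'e theory and defines $c$ and $\mfh$. The inequality $\delta(\mfh)\leq d$ is proved in Section \ref{Sec:Symmetries}. In Section \ref{Sec:Monodromy} we compare $\mfh$ with the monodromy group and obtain Theorem \ref{Thm:IntroBound}. Shimura varieties appear only in Section \ref{Sec:Main}.

\section{Preliminaries}\label{Sec:Prelim}
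From now on $p$ is any prime and $k=\ovfp$. We write $\zpbr=W(k)$ and $\qpbr=\zpbr[\tfrac1p]$.

\subsection{Isocrystals and monodromy groups}
The Frobenius of an $F$-isocrystal $D$ over $k$ is denoted by $\varphi$. We write $D^{\leq0}$ and $D^{<0}$ for the sums of the $D_\lambda$ with $\lambda\leq0$ and $\lambda<0$. A $\varphi$-stable subspace $D'\subseteq D$ is the sum of the $D'\cap D_\lambda$, so that $\delta(D')\leq\delta(D)$.

Isocrystals on a smooth connected $k$-variety $S$ form a Tannakian category over $\qpbr$, and a point $x\in S(k)$ gives a fibre functor. In particular, a subobject is determined by its fibre at $x$. The \emph{monodromy group} $G(\calM,x)\subseteq\GL(\calM_x)$ is the Tannaka group of the subcategory generated by $\calM$, see \cite{Crew} and \cite[Section 2.2]{DAddezio}. It stabilises the fibre of every subobject of $\calM^{\otimes i}\otimes(\calM^\vee)^{\otimes j}$.

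\subsection{\texorpdfstring{$p$}{p}-divisible groups and Dieudonn\'e theory}
We write $\DD$ for the covariant Dieudonn\'e crystal, defined as the dual of the contravariant crystal of \cite{BBM}. Thus $\DD(\qp/\zp)$ has slope $0$ and $\DD(\mu_{p^\infty})$ has slope $-1$. For a $p$-divisible group $\calH$ over $k$ we have
\begin{equation}\label{Eq:Dimension}
\dim\calH=\delta\bigl(\DD(\calH)[\tfrac1p]\bigr),
\end{equation}
and the identity component $\calH^\circ$ corresponds to the part of negative slope. The \emph{Tate module} of $\calH$ is the affine group scheme $T_p\calH=\varprojlim_m\calH[p^m]$.

\subsubsection{Periods}\label{Sec:Periods}
For $r\geq0$ consider the semiperfect ring
\[
B_r\coloneqq k[t_1^{1/p^\infty},\dots,t_r^{1/p^\infty}]/(t_1,\dots,t_r).
\]
Its universal $p$-adically complete divided power thickening $\Acris(B_r)$ is the completed divided power envelope of $(t_1,\dots,t_r)$ in $\zpbr[t_1^{1/p^\infty},\dots,t_r^{1/p^\infty}]$. Explicitly, it is the $p$-adically completed direct sum
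\begin{equation}\label{Eq:Acris}
\Acris(B_r)=\widehat{\bigoplus_{a}}\ \zpbr\cdot\frac{t^a}{\lfloor a_1\rfloor!\cdots\lfloor a_r\rfloor!},\qquad a\in\mathbb{Z}[\tfrac1p]_{\geq0}^{\,r},
\end{equation}
with $\varphi(t^a)=t^{pa}$. Put $\Bcris(B_r)=\Acris(B_r)[\tfrac1p]$. If $D$ is a finite-dimensional $\qpbr$-vector space, an element of $D\otimes\Bcris(B_r)$ is a series $\sum_av_at^a$ with uniquely determined coefficients $v_a\in D$. It lies in $D'\otimes\Bcris(B_r)$, for a subspace $D'\subseteq D$, if and only if all the $v_a$ lie in $D'$.

The functor $\DD$ is fully faithful on $p$-divisible groups over $B_r$ up to isogeny \cite[Theorem A]{SW}. A point $u\in T_p\calH(B_r)$ is a homomorphism $\qp/\zp\to\calH$ over $B_r$. Its \emph{period} is
\[
\per(u)\coloneqq\DD(u)(1)\in\bigl(\DD(\calH)\otimes_{\zpbr}\Bcris(B_r)\bigr)^{\varphi=1};
\]
it is additive in $u$ and functorial in $\calH$.

\begin{Lem}\label{Lem:Subgroups}
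Let $\calH$ be a $p$-divisible group over $k$, let $N\subseteq T_p\calH$ be a closed subgroup scheme, and let $N_m$ be its image in $\calH[p^m]$. There is a homomorphism of $p$-divisible groups $\calL\to\calH$, injective on Dieudonn\'e modules, that identifies $T_p\calL$ with $N$. Moreover $\dim\calL\leq\dim\Lie N_m$ for all large $m$.
\end{Lem}

\begin{proof}
We have $N=\varprojlim N_m$ with faithfully flat transition maps. Put $D=\DD(\calH)$. The covariant Dieudonn\'e modules of the $N_m$ are submodules of $D/p^mD$ that surject onto one another, so they are the images of a single Dieudonn\'e submodule $\Lambda\subseteq D$. Let $\calL$ be the $p$-divisible group attached to $\Lambda$. There is an integer $e$ with
\[
p^m\Lambda\subseteq\Lambda\cap p^mD\subseteq p^{m-e}\Lambda\qquad\text{for all }m\geq e .
\]
This gives compatible quotient maps $\calL[p^m]\to N_m\to\calL[p^{m-e}]$, whence $T_p\calL=N$. For a finite commutative group scheme $K$ over $k$, the kernel and the cokernel of the relative Frobenius both have order $p^{\dim\Lie K}$. Hence $\dim\Lie K$ does not increase on passing to a quotient. For $m>e$ we get $\dim\calL=\dim\Lie\calL[p^{m-e}]\leq\dim\Lie N_m$.
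\end{proof}

We also need the internal-Hom $p$-divisible group of Chai and Oort. For a $p$-divisible group $Y$ over $k$, we write $\bfEnd(Y)$ for the affine group scheme $R\mapsto\End(Y_R)$.

\begin{Prop}[Chai--Oort, Caraiani--Scholze]\label{Prop:InternalHom}
Put $M=\DD(Y)[\tfrac1p]$. There is a $p$-divisible group $\calH_Y$ over $k$ with identifications
\[
T_p\calH_Y=\bfEnd(Y),\qquad\DD(\calH_Y)[\tfrac1p]=\End(M)^{\leq0},
\]
under which $\per(u)=\DD(u)$ in $\End(M)\otimes\Bcris(B_r)$ for every $u\in\End(Y_{B_r})$.
\end{Prop}

\begin{proof}
If $Y$ is a direct sum of isoclinic groups, apply \cite[Lemmas 4.1.7 and 4.1.8]{CS17} to each pair of summands. The second identification is constructed there from \cite[Theorem A]{SW} by matching $\per(u)$ with $\DD(u)$.

In general, choose such a direct sum $Y'$ and isogenies $f\colon Y\to Y'$ and $f'\colon Y'\to Y$ with $f'f=p^e$. Then $u\mapsto fuf'$ is a monomorphism of affine group schemes $\bfEnd(Y)\to T_p\calH_{Y'}$, hence a closed immersion, and its image contains $p^{2e}T_p\calH_{Y'}$. By Lemma \ref{Lem:Subgroups} it is induced by an isogeny $\calH_Y\to\calH_{Y'}$. The remaining assertions are transported from $Y'$ by means of $\DD(fuf')=\DD(f)\DD(u)\DD(f')$.
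\end{proof}

\subsection{Igusa covers}

\begin{Not}\label{Not:Setup}
Until the end of Section \ref{Sec:Monodromy} we fix a smooth connected quasi-projective $k$-variety $S$ of dimension $d$, a point $x\in S(k)$, and a $p$-divisible group $X$ over $S$ all of whose geometric fibres are isomorphic to base changes of $Y=X_x$. We put
\[
\calM=\DD(X)[\tfrac1p],\qquad M=\DD(Y)[\tfrac1p],\qquad\mfn=\End(M)^{<0}=\bigoplus_{\mu<\lambda}\operatorname{Hom}(M_\lambda,M_\mu).
\]
Note that $\mfn$ is a nilpotent algebra under composition. Finally, $\Gamma$ is the profinite group of automorphisms of $Y$ over $k$.
\end{Not}

\subsubsection{}
The functor on perfect $S$-schemes that sends $T$ to the set of isomorphisms $Y_T\xrightarrow{\sim}X_T$ is represented by a pro-\'etale $\Gamma$-torsor $\Ig\to S^{\mathrm{perf}}$. See \cite[Section 2.2]{CS24}; the result goes back to \cite{OortZink} and \cite[Section 1]{Oort}. Since perfection does not change the \'etale site, $\Ig$ is the perfection of a $\Gamma$-torsor over $S$. Let $S'$ be the connected component of the latter through the point $x'=(x,\mathrm{id}_Y)$. It is an inverse limit of connected finite \'etale Galois covers of $S$, and its Galois group is a closed subgroup $\Gamma'\subseteq\Gamma$. The perfection $\tilde S$ of $S'$ is an integral scheme, and the connected components of $\Ig$ are its translates $\tilde S\gamma$ for $\gamma\in\Gamma$. Over $\tilde S$ we have the universal isomorphism
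\[
\iota\colon Y_{\tilde S}\xrightarrow{\sim}X_{\tilde S},\qquad\gamma^*\iota=\iota\circ\gamma\quad\text{for }\gamma\in\Gamma'.
\]

\begin{Cons}\label{Cons:c}
Let $\Spec B$ be the scheme-theoretic fibre of $\tilde S\to S'$ over $x'$. A choice of \'etale coordinates $t_1,\dots,t_d$ centred at $x$ identifies $B$ with $B_d$. The morphism $\Spec B\to S$ factors through $x$, so that $X_B=Y_B$. Hence $\iota$ restricts to an automorphism
\[
c\in\Aut(Y_B),
\]
which is the identity at the unique point of $\Spec B$. It follows that $c-1$ lies in $T_p\calH_Y^\circ(B)$. By Proposition \ref{Prop:InternalHom}, the automorphism $g\coloneqq\DD(c)$ of $\DD(Y)\otimes\Acris(B)$ lies in $1+\mfn\otimes\Bcris(B)$, and its constant term is $1$. In particular $g$ is unipotent, and so is $c$ because $\DD$ is faithful. Neither $c$ nor $g$ depends on the coordinates.
\end{Cons}

\begin{Def}\label{Def:h}
Fix coordinates and write $\log g=\sum_a\xi_at^a$ with $\xi_a\in\mfn$. We define $\mfh\subseteq\mfn$ to be the Lie $\qpbr$-subalgebra generated by the $\xi_a$.
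\end{Def}

Since $\log g$ is fixed by $\varphi$, we have $\varphi(\xi_a)=\xi_{pa}$. Therefore $\mfh$ is a sub-$F$-isocrystal of $\mfn$.

\section{Symmetries and automorphism groups of \texorpdfstring{$p$}{p}-divisible groups}\label{Sec:Symmetries}
Throughout this section we assume that the orbit of $x$, in the sense of Definition \ref{Def:Symmetry}, is Zariski dense in $S$. We first place $c$ in a small group scheme at each finite level, and then deduce that $\delta(\mfh)\leq d$.

\subsection{Orbit closures}
The following proposition is the heart of the proof.

\begin{Prop}\label{Prop:Group}
For every $n\geq1$ there is a finite subgroup scheme $K_n\subseteq\bfAut(Y[p^n])$ such that $\dim\Lie K_n\leq d$ and such that the restriction of $c$ to $Y[p^n]$ lies in $K_n(B)$.
\end{Prop}

\begin{proof}
Let $P=\mathbf{Isom}(Y[p^n]_S,X[p^n])$. This scheme is affine and of finite type over $S$, and $\bfAut(Y[p^n])$ acts on it by precomposition. Its fibre over $x$ is $\bfAut(Y[p^n])$; we write $\epsilon$ for the identity of this fibre.

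\textbf{Step 1: The orbit closure.} Given a symmetry $(T,f_1,f_2,\psi)$, composition with $\psi$ identifies $f_1^*P$ with $f_2^*P$. We obtain a scheme $P_T$ with two \'etale maps $q_1,q_2\colon P_T\to P$. Declare $q_1(y)$ and $q_2(y)$ to be equivalent, for all symmetries and all $y\in P_T(k)$. This is an equivalence relation on $P(k)$, because the identity is a symmetry and symmetries can be inverted and composed by fibre product. Let $\Sigma$ be the class of $\epsilon$, and let $Q\subseteq P$ be its Zariski closure with the reduced structure.

For every symmetry we have $q_1^{-1}(\Sigma)=q_2^{-1}(\Sigma)$. Pullback along an \'etale map commutes with closures and preserves reducedness, so $q_1^{-1}(Q)=q_2^{-1}(Q)$ as closed subschemes of $P_T$. For a point $\beta\in\Sigma$ lying over $z\in S(k)$ this has two consequences.
\begin{enumerate}
\item[(a)] The pointed schemes $(Q,\epsilon)$ and $(Q,\beta)$ have a common \'etale neighbourhood.
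\item[(b)] The scheme-theoretic fibres of $Q$ satisfy $Q_z=\beta\circ Q_x$.
\end{enumerate}
Indeed, $\beta$ is the restriction to $Y[p^n]$ of $\psi_y\colon Y\to X_z$, for some symmetry and some $y\in T(k)$, and the induced isomorphism $P_x\to P_z$ is composition with $\beta$. Every irreducible component of $Q$ contains a point of $\Sigma$ at which $Q$ is smooth. By (a), it follows that $Q$ is equidimensional and smooth at $\epsilon$.

\textbf{Step 2: Comparison with the Igusa cover.} Restriction to $p^n$-torsion gives a $\Gamma$-equivariant map $\Ig\to P$. Let $Q_0$ be the image of $\tilde S$; it contains $\epsilon$. As $\tilde S\to S$ is integral and surjective, $Q_0$ is closed and irreducible of dimension $d$. Since $\End(Y)$ is a finite $\zp$-module, $\Gamma$ acts on $P$ through a finite quotient. The image of $\Ig$ is thus the union of the finitely many sets $Q_0\gamma$.

Any two of these sets are equal or disjoint. Indeed, if $y_1\in\tilde S\gamma_1$ and $y_2\in\tilde S\gamma_2$ are $k$-points with the same image in $P$, then $y_2=y_1\gamma$ for some $\gamma\in\Gamma$ that is trivial on $Y[p^n]$. Then $\tilde S\gamma_2=\tilde S\gamma_1\gamma$, and hence $Q_0\gamma_2=Q_0\gamma_1$.

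Each point of $\Sigma$ is the restriction of an isomorphism of $p$-divisible groups, so $Q$ lies in the image of $\Ig$. On the other hand $Q$ dominates $S$, since $\Sigma$ maps onto the orbit of $x$. Being equidimensional, $Q$ therefore has dimension $d$ and is a union of some of the $Q_0\gamma$. It contains $\epsilon$, so it contains $Q_0$. Because $\tilde S$ is reduced, the morphism $\tilde S\to P$ factors through the scheme $Q$.

Now put $K_n\coloneqq Q_x$. Restricting $\tilde S\to Q$ to $\Spec B$ shows that $c$ defines a point of $K_n(B)$. The scheme $K_n$ is finite because its $k$-points come from $\Gamma$. Its tangent space at $\epsilon$ is contained in that of $Q$, which has dimension $d$.

\textbf{Step 3: The fibre is a group.} We claim that the action map $\mu\colon Q\times_kK_n\to P$ factors through $Q$. Work over an affine open subset of $S$, and let $f$ be a function on $P$ that vanishes on $Q$. Write $\mu^*f=\sum_ih_i\otimes e_i$, where the $e_i$ form a $k$-basis of $\mathcal{O}(K_n)$ and the $h_i$ are functions on $Q$. By (b), the map $\mu$ sends $\{\beta\}\times K_n$ into $Q$ for every $\beta\in\Sigma$. Hence the $h_i$ vanish on $\Sigma$. As $\Sigma$ is dense in the reduced scheme $Q$, they are zero, and the claim follows.

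Taking fibres over $x$, we find that $K_n$ is closed under composition. For a $k$-algebra $R$ and $u\in K_n(R)$, left translation by $u$ is a closed immersion of the finite free $R$-scheme $K_{n,R}$ into itself, and thus an isomorphism. So $u^{-1}\in K_n(R)$, and $K_n$ is a subgroup scheme.
\end{proof}

\subsection{Passing to the Lie algebra}
We linearise the groups $K_n$ in the way one usually passes from a $p$-adic matrix group to its Lie algebra, by considering elements $1+p^mu$ modulo $p^{2m}$. No compatibility between the different $K_n$ is needed.

\begin{Prop}\label{Prop:UpperBound}
We have $\delta(\mfh)\leq d$.
\end{Prop}

\begin{proof}
For $m\geq1$ the map
\[
j_m\colon T_p\calH_Y=\bfEnd(Y)\to\bfAut(Y[p^{2m}]),\qquad u\mapsto1+p^mu,
\]
is a homomorphism of group schemes. Its kernel consists of the endomorphisms that kill $Y[p^m]$, that is, of the multiples of $p^m$. So $j_m$ induces a closed immersion $\calH_Y[p^m]\hookrightarrow\bfAut(Y[p^{2m}])$. Consider the closed subgroup scheme
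\[
N\coloneqq\bigcap_{m\geq1}j_m^{-1}(K_{2m})\subseteq T_p\calH_Y .
\]
Its image $N_m\subseteq\calH_Y[p^m]$ embeds into $K_{2m}$, and so $\dim\Lie N_m\leq d$. By Lemma \ref{Lem:Subgroups} we have $N=T_p\calL$ with $\dim\calL\leq d$. Put $\mfl=\DD(\calL)[\tfrac1p]\subseteq\End(M)^{\leq0}$. Then $\delta(\mfl)\leq d$ by \eqref{Eq:Dimension}, and it suffices to show that $\mfh\subseteq\mfl$.

Fix $r\geq1$ and let $R=B^{\otimes r}=B_{rd}$. Let $c_i\in\Aut(Y_R)$ be the base change of $c$ along the $i$th factor, and put $\eta_i=\log c_i\in\End(Y_R)[\tfrac1p]$. Each $c_i$ defines an element of $K_n(R)$ for every $n$. We make two observations about the $\qp$-subspace $N(R)[\tfrac1p]$ of $\End(Y_R)[\tfrac1p]$.

First, it contains $\eta_i$. Indeed, $\eta_i$ is nilpotent, so for $e$ large the element $u=p^e\eta_i$ satisfies $u^j/j!\in\End(Y_R)$ for all $j\geq1$. Then
\[
c_i^{p^{e+m}}=\exp(p^mu)\equiv1+p^mu\pmod{p^{2m}\End(Y_R)}.
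\]
Thus $j_m(u)\in K_{2m}(R)$ for all $m$, which means that $u\in N(R)$.

Second, it is stable under $[\eta_i,-]$. Indeed, conjugation by $c_i$ preserves each $K_{2m}(R)$, and hence it preserves $N(R)$. The operator $[\eta_i,-]$ is the logarithm of this unipotent operator, so it is a polynomial in it with rational coefficients.

It follows that $[\eta_1,[\eta_2,\dots,[\eta_{r-1},\eta_r]\dots]]$ lies in $T_p\calL(R)[\tfrac1p]$. Its period therefore lies in $\mfl\otimes\Bcris(R)$. By Proposition \ref{Prop:InternalHom} this period is
\[
\sum_{a_1,\dots,a_r}[\xi_{a_1},[\xi_{a_2},\dots,[\xi_{a_{r-1}},\xi_{a_r}]\dots]]\;t_{(1)}^{a_1}\cdots t_{(r)}^{a_r},
\]
where $t_{(i)}$ denotes the variables of the $i$th factor of $R$ and each $a_i$ runs over $\mathbb{Z}[\tfrac1p]^d_{\geq0}$. The monomials in this sum are distinct, so all the iterated brackets lie in $\mfl$ by Section \ref{Sec:Periods}. As $r$ varies, these brackets span $\mfh$.
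\end{proof}

\section{Monodromy of \texorpdfstring{$F$}{F}-isocrystals}\label{Sec:Monodromy}
In this section we show that $\mfh$ contains every element of $\mfn$ that lies in the Lie algebra of the monodromy group. For this the orbit of $x$ need not be dense.

\subsection{Descent of invariant tensors}
For $i,j\geq0$ consider the crystal $\calE=\DD(X)^{\otimes i}\otimes(\DD(X)^\vee)^{\otimes j}$. Write $E^+$ for its fibre at $x$ and $E=E^+[\tfrac1p]$. The element $g$ acts on $E^+\otimes\Acris(B)$. For a slope $\lambda$ put
\[
V_\lambda^+\coloneqq\{v\in E^+\cap E_\lambda\mid g(v\otimes1)=v\otimes1\}.
\]
This submodule of $E^+$ is saturated, and hence a direct summand.

\begin{Lem}\label{Lem:Descent}
There is a subcrystal of $\calE$, locally a direct summand as a module, whose fibre at $x$ is $V_\lambda^+$.
\end{Lem}

\begin{proof}
Since $S$ is smooth and quasi-projective, it is covered by affine open neighbourhoods of $x$ that admit \'etale coordinates $t_1,\dots,t_d$ centred at $x$. On an open neighbourhood of $x$, a subcrystal as in the statement is unique if it exists, since it is saturated and its isocrystal is determined by the fibre. By gluing, we may thus assume that $S$ is such a chart.

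Let $R$ be the $p$-adically complete flat lift of $\mathcal{O}(S)$ that is formally \'etale over $\zpbr[t]=\zpbr[t_1,\dots,t_d]$, and let $R'$ be the corresponding lift of $\mathcal{O}(S')$. The values $\calE(R)$ and $\calE(R')$ are finite projective modules with a connection $\nabla$. Let $R_x$ be the $p$-adic completion of the divided power polynomial ring over $\zpbr$ in $t_1,\dots,t_d$. Taylor expansion at $x'$ gives a homomorphism
\[
R'\to\zpbr[[t]]\subseteq R_x .
\]
It is injective, because $\mathcal{O}(S')$ is a union of smooth domains and so injects into $k[[t]]$. As $R_x$ is a divided power thickening of the point $x$, the crystal property gives
\[
\calE(R')\otimes_{R'}R_x=E^+\otimes_{\zpbr}R_x,
\]
and under this identification $\nabla$ becomes the trivial connection.

We now adjoin $p$-power roots of the coordinates. Let $\Delta=(\mathbb{Z}[\tfrac1p]\cap[0,1))^d$. Since $\mathcal{O}(S')$ is ind-\'etale over $k[t]$, its perfection is $\mathcal{O}(S')\otimes_{k[t]}k[t^{1/p^\infty}]$. This ring is lifted by the completion $\tilde R$ of $R'\otimes_{\zpbr[t]}\zpbr[t^{1/p^\infty}]$. Using \eqref{Eq:Acris} we have
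\[
\tilde R=\widehat{\bigoplus_{a\in\Delta}}\,R'\,t^a,\qquad\Acris(B)=\widehat{\bigoplus_{a\in\Delta}}\,R_x\,t^a .
\]
Applying Taylor expansion to each summand gives a morphism of divided power thickenings $\tilde R\to\Acris(B)$ that lifts $\mathcal{O}(\tilde S)\to B$. It induces a map
\begin{equation}\label{Eq:Expansion}
\calE(\tilde R)=\widehat{\bigoplus_{a\in\Delta}}\,\calE(R')\,t^a\longrightarrow\widehat{\bigoplus_{a\in\Delta}}\,(E^+\otimes R_x)\,t^a=E^+\otimes\Acris(B),
\end{equation}
which respects the summands and is injective on each of them.

The isomorphism $\iota$ induces an isomorphism $s\colon E^+\otimes_{\zpbr}\tilde R\xrightarrow{\sim}\calE(\tilde R)$. By the definition of $g$, the map \eqref{Eq:Expansion} sends $s(v\otimes1)$ to $g(v\otimes1)$ for $v\in E^+$. This series has constant term $v$. It is therefore equal to $v\otimes1$ precisely when its components with $a\neq0$ vanish and its component with $a=0$ is horizontal. In other words,
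\begin{equation}\label{Eq:Criterion}
g(v\otimes1)=v\otimes1\quad\Longleftrightarrow\quad s(v\otimes1)\in\calE(R')^{\nabla=0}.
\end{equation}

The group $\Gamma'$ preserves $\calE(R')^{\nabla=0}$ and $E^+\cap E_\lambda$, and $\gamma^*s(v\otimes1)=s(\gamma v\otimes1)$ for $\gamma\in\Gamma'$. So \eqref{Eq:Criterion} shows that $V_\lambda^+$ is $\Gamma'$-stable, and that $s(V_\lambda^+\otimes R')$ is a submodule of $\calE(R')$ stable under $\nabla$ and $\Gamma'$. It is a direct summand: a retraction is obtained from $s^{-1}$ and projections $E^+\to V_\lambda^+$ and $\tilde R\to R'$. By Galois descent modulo each power of $p$, it comes from a $\nabla$-stable direct summand of $\calE(R)$. This defines a subcrystal of $\calE$, and evaluating at $x'$ shows that its fibre is $V_\lambda^+$.
\end{proof}

\begin{Prop}\label{Prop:Monodromy}
We have $\mfn\cap\Lie G(\calM,x)\subseteq\mfh$.
\end{Prop}

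\begin{proof}
Let $u\in\mfn\cap\Lie G(\calM,x)$ and let $E$ be a tensor space as above. By Lemma \ref{Lem:Descent}, the element $u$ preserves $V_\lambda^+[\tfrac1p]\subseteq E_\lambda$. As $u\in\mfn$, it maps $E_\lambda$ into $\bigoplus_{\mu<\lambda}E_\mu$. Hence $u$ kills $V_\lambda^+$ for every $\lambda$.

The subspace $E^{\mfh}$ of vectors killed by $\mfh$ is $\varphi$-stable, so it is the sum of its isoclinic parts. It is fixed by $g$ because $\log g\in\mfh\otimes\Bcris(B)$. Thus $E^{\mfh}\subseteq\bigoplus_\lambda V_\lambda^+[\tfrac1p]$, and $u$ kills $E^{\mfh}$.

Finally, $\mfh$ is the Lie algebra of the unipotent algebraic group $H=\exp(\mfh)\subseteq\GL(M)$. By Chevalley's theorem, $H$ is the stabiliser of a line in a finite direct sum of tensor spaces. Being unipotent, it acts trivially on this line. So $u$ kills the line, and therefore $u\in\Lie H=\mfh$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:IntroBound}}
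By assumption $\mfu\subseteq\mfn\cap\Lie G(\calM,x)$. Proposition \ref{Prop:Monodromy} gives $\mfu\subseteq\mfh$, and Proposition \ref{Prop:UpperBound} then gives $\delta(\mfu)\leq\delta(\mfh)\leq\dim S$. \qed

\section{Proof of the main theorem}\label{Sec:Main}

\subsection{Preliminaries on Hecke operators and central leaves}\label{Sec:Inputs}
Let $\gx$ be any Shimura datum of Hodge type and put $G=\g_{\qp}$. Let $U=U^pU_p$ with $U_p=\mathcal{G}(\zp)$ for a reductive model $\mathcal{G}$ of $G$, and with $U^p$ sufficiently small. Let $\shg$ be the geometric special fibre of the canonical integral model at a place above $p$, see \cite{Kisin} and, for $p=2$, \cite{KimMadapusi}. It is a quasi-projective variety over $k$. A Hodge embedding provides an abelian scheme up to prime-to-$p$ isogeny over $\shg$. We write $X$ for its $p$-divisible group and $\calM=\DD(X)[\tfrac1p]$.

\subsubsection{}\label{Sec:Hecke}
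Each $h\in\gafp$ defines a Hecke correspondence
\[
\shg\xleftarrow{\ p_1\ }\operatorname{Sh}_{\g,U\cap hUh^{-1}}\xrightarrow{\ p_2\ }\shg
\]
with $p_1$ and $p_2$ finite \'etale. It changes only the level structure away from $p$, so that $p_1^*X\simeq p_2^*X$. A reduced locally closed subscheme $Z$ is \emph{$\gafp$-stable} if $p_1^{-1}(Z)=p_2^{-1}(Z)$ for all $h$; equivalently, its preimage at infinite level away from $p$ is stable under $\gafp$. Since $p_1$ and $p_2$ are \'etale, the closure of a Hecke orbit inside a $\gafp$-stable subscheme is $\gafp$-stable, and so is the smooth locus of this closure.

\subsubsection{}
For $x\in\shg(k)$, the crystalline tensors identify $G_{\qpbr}$ with a subgroup of $\GL(\calM_x)$, and the Frobenius with $b_x\sigma$ for an element $b_x\in G(\qpbr)$. The class $\llbracket b_x\rrbracket$ of this element under $\sigma$-conjugation by $\mathcal{G}(\zpbr)$ is well defined. A \emph{central leaf} $C$ is the reduced locally closed subscheme on which this class takes a given value $\llbracket b\rrbracket$. It is $\gafp$-stable, and the geometric fibres of $X$ over $C$ are base changes of a single $p$-divisible group over $k$.

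We write $[b]$ for the $\sigma$-conjugacy class of $b$ in $G(\qpbr)$, $\nu_b$ for its dominant Newton cocharacter, and $2\rho$ for the sum of the positive roots. Following \cite[Definition 5.3.2]{KretShin}, we call $[b]$ \emph{$\mathbb{Q}$-non-basic} if its image in every $\mathbb{Q}$-simple factor of $\g^{\mathrm{ad}}$ is non-basic. We use the following three results.

\begin{Thm}[{\cite{Hamacher}, \cite[Corollary 5.3.1]{Kim}; see \cite[Section 1.1]{KretShin} for all $p$}]\label{Thm:Leaves}
The central leaf $C$ is smooth and equidimensional of dimension $\langle2\rho,\nu_b\rangle$.
\end{Thm}

\begin{Thm}[{Kret--Shin, \cite[Theorem C]{KretShin}}]\label{Thm:Discrete}
If $[b]$ is $\mathbb{Q}$-non-basic, then a non-empty $\gafp$-stable union of connected components of $C$ is equal to $C$.
\end{Thm}

\begin{Thm}[{van Hoften, \cite[Corollary 3.3.5]{vH}, using \cite[Theorem 1.1.1]{DAddezio}}]\label{Thm:BigMonodromy}
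Suppose that $[b]$ is $\mathbb{Q}$-non-basic. Let $S$ be a connected component of a smooth locally closed $\gafp$-stable subscheme of $C$, and let $x\in S(k)$. Then $G(\calM|_S,x)$ is the stabiliser in $G^{\mathrm{der}}_{\qpbr}$ of the increasing slope filtration of $\calM_x$.
\end{Thm}

The corollary cited here assumes \cite[Hypothesis 2.3.1]{vH}, which holds at hyperspecial level by \cite[Lemma 2.3.2]{vH}. It does not matter whether one uses $\calM$ or its dual, as they generate the same Tannakian category.

\subsection{Proof of Theorem \ref{Thm:IntroHO}}
If $\g^{\mathrm{ad}}$ is $\mathbb{Q}$-simple, then $[b]$ is either basic or $\mathbb{Q}$-non-basic. The following statement therefore contains Theorem \ref{Thm:IntroHO}, as well as \cite[Theorem 8.3.2]{DvH}.

\begin{Thm}\label{Thm:Main}
Suppose that $[b]$ is $\mathbb{Q}$-non-basic, or that $[b]$ is basic and $p>2$. If $Z\subseteq C$ is a non-empty reduced closed $\gafp$-stable subscheme, then $Z=C$.
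\end{Thm}

\begin{proof}
\textbf{The $\mathbb{Q}$-non-basic case.} We may replace $Z$ by the closure in $C$ of a single Hecke orbit $O$. Its smooth locus $Z^{\mathrm{sm}}$ is dense and $\gafp$-stable. Let $S$ be any connected component of $Z^{\mathrm{sm}}$. Then $O\cap S$ is dense in $S$; choose a point $x$ in it.

For each Hecke correspondence, $T=p_1^{-1}(S)\cap p_2^{-1}(S)$ is open in $p_1^{-1}(Z^{\mathrm{sm}})=p_2^{-1}(Z^{\mathrm{sm}})$. By Section \ref{Sec:Hecke} it defines a symmetry of $(S,X|_S)$. The orbit of $x$ in the sense of Definition \ref{Def:Symmetry} thus contains $O\cap S$, and it is dense.

Let $\mfu$ be the part of negative slope of the sub-$F$-isocrystal $\Lie G_{\qpbr}\subseteq\End(\calM_x)$. It lies in $\Lie G^{\mathrm{der}}_{\qpbr}$ and preserves the slope filtration, so $\mfu\subseteq\Lie G(\calM|_S,x)$ by Theorem \ref{Thm:BigMonodromy}. Counted with multiplicity, its slopes are the non-zero numbers $-\langle\alpha,\nu_b\rangle$, where $\alpha$ runs over the positive roots. Theorems \ref{Thm:IntroBound} and \ref{Thm:Leaves} give
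\[
\dim S\geq\delta(\mfu)=\langle2\rho,\nu_b\rangle=\dim C .
\]
Every irreducible component of $Z$ is therefore a connected component of the smooth variety $C$. By Theorem \ref{Thm:Discrete} we conclude that $Z=C$.

\textbf{The basic case.} Here $C$ is finite and the result is well known; we recall the argument. Take $b=b_x$ for a point $x\in C(k)$, and let $J_b$ be the $\sigma$-centraliser of $b$. By the uniformisation theorem \cite[Theorem 3.3.2]{HowardPappas}, there is an inner form $I$ of $\g$ with $I_{\qp}=J_b$ and $I(\mathbb{A}_f^p)=\gafp$ such that the set of $k$-points of the basic locus is identified, Hecke equivariantly, with
\[
I(\mathbb{Q})\backslash\bigl(\mathrm{RZ}(k)\times\gafp/U^p\bigr).
\]
Here $\mathrm{RZ}(k)\subseteq G(\qpbr)/\mathcal{G}(\zpbr)$ is the affine Deligne--Lusztig set of $b$, and a point with first coordinate $y$ has class $\llbracket y^{-1}b\sigma(y)\rrbracket$. This class is $\llbracket b\rrbracket$ if and only if $y\in J_b(\qp)\mathcal{G}(\zpbr)$. Writing $J^+$ for the open subgroup $J_b(\qp)\cap\mathcal{G}(\zpbr)$ of $I(\qp)$, we get
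\[
C(k)=I(\mathbb{Q})\backslash\bigl(I(\qp)/J^+\times\gafp/U^p\bigr).
\]
The group $I_{\qp}=J_b$ splits over an unramified extension of $\qp$. A connected reductive group over $\mathbb{Q}$ with this property satisfies weak approximation at $p$, see \cite[Corollaire 3.5]{Sansuc}. Hence $I(\qp)=I(\mathbb{Q})J^+$, and $C(k)$ is a single Hecke orbit.
\end{proof}

\begin{Rem}
Theorem \ref{Thm:IntroBound} and the results quoted in Section \ref{Sec:Inputs} hold for all primes. The $\mathbb{Q}$-non-basic case of Theorem \ref{Thm:Main} therefore includes $p=2$, which is excluded in \cite{DvH} outside the Siegel case.
\end{Rem}

\end{document}
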